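\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\live}{\mathsf{Live}}

\title{Light Spanners under Vertex Faults:\\ The Exact Connectivity Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct light spanners of general weighted graphs that tolerate $f$ \emph{vertex} failures. Following Bodwin, Dinitz, Koranteng and Wang, we compare the weight of such a spanner with that of a lightest subgraph preserving connectivity under $r$ failures. They showed that for \emph{edge} failures the smallest useful value of $r$ is $2f$. Their proof packs forests, and packing loses a logarithmic factor for vertex connectivity. We show that the threshold is nevertheless the same.
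\begin{itemize}
\item For $r=2f$, every $n$-vertex graph has an $f$-vertex-fault-tolerant $(2k-1)(1+\eps)$-spanner of lightness $\mathrm{poly}(f/\eps)\cdot\min\{kn^{1/k},\ n^{1/k}+k^{10}\}$. For all $k\le\log n/(10\log\log n)$ this is $\mathrm{poly}(f/\eps)\cdot n^{1/k}$, the same dependence on $n$ as without faults.
\item For $r=2f-1$, stretch $t$ may force lightness $\Omega(n/(f^2t))$.
\end{itemize}
We follow the sparse-to-light strategy of Le and Solomon, which bounds each weight scale through a cluster graph and combines the scales through a potential function. The new ingredient is a random clustering, obtained by percolation in a hypergraph, that takes the place of the minimum spanning tree.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G=(V,E,w)$ be a simple $n$-vertex graph with positive edge weights. A spanning subgraph $H$ is a \emph{$t$-spanner} of $G$ if $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$. The two standard measures of its cost are its number of edges and its total weight. The weight, divided by that of a minimum spanning tree, is called the \emph{lightness}.

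When nothing fails, both measures are well understood. Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges~\cite{ADDJS93}. For stretch $(2k-1)(1+\eps)$, Chandra et al.~\cite{CDNS92} obtained lightness $O_\eps(kn^{1/k})$, and Chechik and Wulff-Nilsen~\cite{CW16} obtained $O_\eps(n^{1/k})$. Le and Solomon~\cite{LS} gave a general transformation from sparse spanners to light spanners, which reaches the latter bound in near-linear time. This paper asks what remains true when vertices can fail.

\paragraph{Fault-tolerant spanners}
A subgraph $H$ is an \emph{$f$-vertex-fault-tolerant ($f$-VFT) $t$-spanner} of $G$ if $H-F$ is a $t$-spanner of $G-F$ for every set $F$ of at most $f$ vertices. The notion was introduced for Euclidean point sets~\cite{LNS98} and later extended to graphs~\cite{CLPR10}. After a series of improvements~\cite{DK11,BDPV18}, Bodwin and Patel~\cite{BP19} showed that $O(f^{1-1/k}n^{1+1/k})$ edges suffice for stretch $2k-1$, which is tight under Erd\H{o}s' girth conjecture. Recent work treats other kinds of stretch and of faults~\cite{PPT26,BL26}, again measuring the number of edges. Light VFT spanners are known for Euclidean and doubling metrics~\cite{CZ04,LST23}, where any two points may be joined by an edge.

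\paragraph{Lightness in the presence of faults}
In a general graph the minimum spanning tree is the wrong benchmark, since merely staying connected after one failure can be arbitrarily more expensive. Bodwin, Dinitz, Koranteng and Wang~\cite{BDKW25} proposed to compare with fault-tolerant connectivity instead. We state their definition for vertices. A spanning subgraph $Q$ is an \emph{$r$-preserver} of $G$ if $Q-F$ and $G-F$ have the same connected components for every set $F$ of at most $r$ vertices. The \emph{$r$-competitive lightness} of $H$ is $w(H)$ divided by the minimum weight of an $r$-preserver. For $r=0$ this is the usual lightness.

The results of~\cite{BDKW25} concern edge faults, where they find a sharp threshold. With $r=2f-1$ the lightness can be nearly linear in $n$. With $r=2f$ it exceeds the fault-free bound by a factor of only $O(\sqrt f)$.

\paragraph{Vertex faults}
The upper bound of~\cite{BDKW25} decomposes the preserver into forests~\cite{CS09}, so that every set of $f$ edges misses one of them. For vertices, the corresponding packing theorems lose a factor of $\log n$, and the loss is necessary~\cite{CS07,CGK14}. To our knowledge, no nontrivial lightness bound for vertex faults in general graphs has appeared.

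\begin{question}\label{q:main}
Do general graphs have $f$-VFT spanners whose $r$-competitive lightness is comparable to the fault-free bound, for some $r$ depending only on $f$? If so, what is the smallest such $r$?
\end{question}

\subsection{Our Contribution}

We answer both parts of Question~\ref{q:main}. The smallest value is $r=2f$.

\begin{theorem}\label{thm:main}
Let $f,k\ge1$ be integers, let $\eps\in(0,1)$, and let $Q$ be any $2f$-preserver of an $n$-vertex weighted graph $G$. Then $G$ has an $f$-VFT $(2k-1)(1+\eps)$-spanner $H$ that satisfies both
\[
w(H)=O(f^{20}\eps^{-1})\cdot kn^{1/k}\cdot w(Q)
\qquad\text{and}\qquad
w(H)\le(2f/\eps)^{O(1)}\cdot(n^{1/k}+k^{10})\cdot w(Q).
\]
\end{theorem}

If $k\le\log n/(10\log\log n)$, then $k^{10}\le n^{1/k}$ and the lightness is $\mathrm{poly}(f/\eps)\cdot n^{1/k}$. Neither the parameter $2f$ nor the factor $n^{1/k}$ can be improved, the latter under the girth conjecture.

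\begin{theorem}\label{thm:lower}
Let $f\ge1$ be an integer.
\begin{enumerate}[noitemsep]
\item[(1)] For all $t\ge1$ and $n\ge8ft$, there is an $n$-vertex graph in which every $f$-VFT $t$-spanner has $(2f-1)$-competitive lightness $\Omega(n/(f^2t))$.
\item[(2)] If Erd\H{o}s' girth conjecture holds for $k$, there are $n$-vertex graphs in which every spanner of stretch less than $2k+1$ has $2f$-competitive lightness $\Omega(n^{1/k}/f)$.
\end{enumerate}
\end{theorem}

Three limitations should be noted. We have not optimized the polynomial in $f$. For $k=\Theta(\log n)$ and fixed $f,\eps$ our lightness is $O(\log n)$, while $O(1)$ is possible without faults. Finally, the construction takes $Q$ as input and runs in time $n^{f+O(1)}$, which is polynomial only for fixed $f$.

\subsection{From Sparse to Light under Faults: Technical and Conceptual Highlights}

The spanner is the output of the fault-tolerant greedy algorithm, started from $Q$ as in~\cite{BDKW25}. Each added edge comes with a set of faults that forced its addition. By the vertex sampling idea of~\cite{BP19}, we may assume that the endpoints of the added edges never fail. This leads to the following object.

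\begin{definition}[Blocked Sequence]\label{def:blocked}
Let $Q$ be a weighted graph on $V$, and let $U\subseteq V$ be a set of \emph{terminals}. A \emph{fault set} is a set of at most $f$ vertices of $V\setminus U$. A \emph{blocked sequence} over $(Q,U)$ is a sequence of additional edges between terminals, of positive nondecreasing weights, in which every edge $e=(u,v)$ has a fault set $F_e$ and satisfies:
\begin{enumerate}[noitemsep]
\item[(B1)] $Q$ contains $2f+1$ internally vertex-disjoint paths between $u$ and $v$;
\item[(B2)] $d_{H_e-F_e}(u,v)>(2k-1)(1+\eps)w(e)$, where $H_e$ consists of $Q$ and the edges that precede $e$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:framework}
Let $n=|V|$ and $W=w(Q)$. The total weight of a blocked sequence is
\begin{enumerate}[noitemsep]
\item[(1)] $O(f^{18}\eps^{-1})\cdot kn^{1/k}\cdot W$, and
\item[(2)] at most $(2f/\eps)^{O(1)}\cdot(n^{1/k}+k^{10})\cdot W$.
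\end{enumerate}
\end{theorem}

We take two ideas from Le and Solomon~\cite{LS}, whose work builds on~\cite{CDNS92,CW16}. The first is that edges of weight about $L$ form an essentially unweighted graph once clusters of diameter about $\eps L$ are contracted, so a bound for sparse spanners applies to them. The second is that clusters of high degree release potential, which pays for their edges and cannot be spent again at a later scale.

In~\cite{LS} the clusters and the potential both come from the minimum spanning tree. A single vertex failure can shatter such a cluster. Nor can we ask for clusters that survive \emph{all} fault sets. If $Q$ is a regular graph of large girth with short edges, then any two nearby vertices are pulled far apart by one failure. Our clusters combine two kinds of connections: those that survive all fault sets, and random ones that survive a given fault set with probability $1/\mathrm{poly}(f)$. We show that wherever the first kind is unavailable, $Q$ branches enough to provide the second.

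\subsection{Overview of the Proof of Theorem~\ref{thm:framework}}

Fix a scale $L$ and let $X=\Theta(\eps L/f)$. We place random \emph{markers} on the edges of $Q$, one per length $X$ on average. They serve as cluster centers, and there are about $W/X$ of them.

We choose representative terminals so that every relevant terminal is close to its representative under all fault sets, while any two representatives are pulled apart by some fault set. A known reduction for element connectivity turns $Q$ into a hypergraph on the representatives. Each has degree at least $2f+1$, and a fault destroys at most one hyperedge. Since representatives can be pulled apart, each small set $A$ of them spans at most $f(|A|-1)$ hyperedges. Counting degrees leaves $(2f+1)|A|-2f(|A|-1)>|A|$ hyperedges that leave $A$. This surplus is the reason for the threshold $2f$.

Next we keep each hyperedge with probability $\Theta(\log(2f)/f)$. A given fault set is then avoided with probability $1/\mathrm{poly}(f)$. We show that the surplus still lets a representative reach a nearby marker with probability $\Omega(1/f)$. The edges for which all of this succeeds form a cluster graph of girth more than $2k$, and summing the Moore bound over the scales proves Item~(1).

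For Item~(2), we obtain the markers of each scale by thinning those of the previous one. A marker dies when it lies in a dense part of the cluster graph. The potential is $X$ times the number of live markers. Thinning preserves it in expectation, and deaths pay for the dense parts. Dead markers can later be grouped around very few centers, so the edges incident to them are negligible.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Notation} & \textbf{Meaning}\\ \hline
$Q,\ W,\ U$ & The base graph, its weight, and the terminals.\\ \hline
$F_e,\ H_e$ & The fault set of $e$, and $Q$ together with the edges before $e$.\\ \hline
$\Qt,\ \Ht_e,\ \omega$ & The subdivided graphs and their vertex weights.\\ \hline
$E_L$ & The edges of the sequence with weight in $[L,2L)$.\\ \hline
$X_L,\ N_L$ & $\eps L/(100f)$, and the expected number $W/X_L$ of markers.\\ \hline
$\alpha,\ \Lambda$ & $1/(200(2f)^{17})$, and $f/(\eps\alpha)=O(f^{18}/\eps)$.\\ \hline
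\end{tabular}
\caption{Notation used throughout the proof.}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Some of our graphs have weights on vertices as well as edges. As with the augmented distances of~\cite{LS}, the length of a path is the total weight of its vertices and edges, endpoints included. These distances satisfy the triangle inequality. In a multigraph, loops and pairs of parallel edges count as cycles of length $1$ and $2$. We write $x^+=\max\{x,0\}$.

We need an unbalanced form of the Moore bound, and include its standard proof.

\begin{lemma}\label{lm:moore}
Let $K$ be a multigraph with no cycle of length at most $2k$. Suppose that $K$ has at most $a$ vertices, that at most $n$ of them are non-isolated, and that every edge has an endpoint in a set $B$ with $|B|\le b\le a$. Then $|E(K)|\le12(a+\sqrt{ab}\,n^{1/k})$. In particular, if $K$ has $\nu$ non-isolated vertices, then $|E(K)|\le24\nu^{1+1/k}$.
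\end{lemma}
\begin{proof}
Assume $K$ has an edge. For a random subset $B'\subseteq B$, each edge has exactly one endpoint in $B'$ with probability $1/2$. Fix $B'$ so that there are $m\ge|E(K)|/2$ such edges, and keep only these. Let $d_1=m/(3b)$ and $d_2=m/(3a)\le d_1$. Repeatedly delete vertices of $B'$ with degree at most $d_1$ and other vertices with degree at most $d_2$. At most $2m/3$ edges are lost, so some edges remain.

If $d_2\le2$, then $m\le6a$. Otherwise, a remaining vertex of $B'$ starts at least $(d_1/2)^{\lceil k/2\rceil}(d_2/2)^{\lfloor k/2\rfloor}\ge(d_1d_2/4)^{k/2}$ non-backtracking walks with $k$ edges. They end at distinct vertices, so $d_1d_2\le4n^{2/k}$ and $m\le6\sqrt{ab}\,n^{1/k}$. For the last statement, discard the isolated vertices and take $a=b=n=\nu$.
\end{proof}

Let $T$ be a set of vertices in a multigraph. The \emph{elements} are the edges and the vertices outside $T$. The \emph{element connectivity} of $u,v\in T$ is the largest number of $u$--$v$ paths no two of which share an element. By Menger's theorem, it equals the least number of elements whose removal separates $u$ from $v$.

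\begin{lemma}[Chekuri and Korula~\cite{CK14}, extending Hind and Oellermann~\cite{HO96}]\label{lm:reduction}
Let $e$ be an edge with both endpoints outside $T$. At least one of the two operations, deleting $e$ or contracting $e$, preserves the element connectivity of every pair of vertices of $T$.
\end{lemma}

We also use Harris' inequality~\cite{Harris60}: two increasing events in a product of Bernoulli spaces are nonnegatively correlated.

\section{Applications and Lower Bounds}\label{sec:applications}

\subsection{Light Vertex-Fault-Tolerant Spanners}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=(2k-1)(1+\eps)$. Start with $H=Q$ and scan the other edges of $G$ by nondecreasing weight. Add $e=(u,v)$ to $H$ if there is a set $F_e\subseteq V\setminus\{u,v\}$ of at most $f$ vertices with $d_{H-F_e}(u,v)>t\cdot w(e)$. At the end, for every $F$ with $|F|\le f$, every edge of $G-F$ has stretch at most $t$ in $H-F$. Hence $H$ is an $f$-VFT $t$-spanner.

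The endpoints of an added edge are adjacent in $G$ but not in $Q$. As $Q$ is a $2f$-preserver, no $2f$ other vertices separate them in $Q$. Menger's theorem gives (B1).

Put each vertex in $U$ independently with probability $1/(f+1)$. Keep an added edge $e$ if both its endpoints are in $U$ and $F_e\cap U=\emptyset$. This has probability at least $(f+1)^{-2}(1-\frac1{f+1})^f\ge1/(3(f+1)^2)$. Fix $U$ so that the kept edges have at least this fraction of the added weight. Removing edges cannot decrease distances, so the kept edges form a blocked sequence. Both bounds now follow from Theorem~\ref{thm:framework}.
\end{proof}

\subsection{Lower Bounds}

The first construction is a vertex analogue of the cycle-based example of~\cite{BDKW25}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) Place the vertices $1,\dots,n$ on a cycle, and join every two at cyclic distance at most $f$ by an edge of weight $1$. These $fn$ edges form a $2f$-connected graph~\cite{Harary62}, and hence a $(2f-1)$-preserver of any supergraph on the same vertices. Join every two vertices at cyclic distance $f+1$ by a \emph{heavy} edge of weight $z=(n-f-1)/(2ft)\ge3$.

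Let $F=\{1,\dots,f\}$. The only surviving edge that jumps over $F$ is the heavy edge $(n,f+1)$. Every other edge advances along the line $f+1,\dots,n$ by at most $f$ positions per unit of weight. Without $(n,f+1)$, its endpoints would therefore be at distance at least $(n-f-1)/f>tz$. By symmetry, every $f$-VFT $t$-spanner contains all $n$ heavy edges. Its lightness is at least $z/f=\Omega(n/(f^2t))$.

(2) Take a graph with unit weights, girth at least $2k+2$ and $\Omega(n^{1+1/k})$ edges. Its only spanner of stretch less than $2k+1$ is the graph itself. Every graph has a $2f$-preserver with at most $(2f+1)n$ edges~\cite{NI92}.
\end{proof}

\section{The Framework: Proof of Theorem~\ref{thm:framework}}\label{sec:framework}

In Section~\ref{subsec:scales} we state the clustering lemma and deduce Item~(1). Section~\ref{subsec:potential} defines the potential, and Section~\ref{subsec:level} uses it to prove Item~(2). The clustering lemma is proved in Section~\ref{sec:clustering}.

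\subsection{Scales and Cluster Graphs}\label{subsec:scales}

Fix a nonempty blocked sequence, and let $w_0$ be its smallest weight. By (B1), the endpoints of each edge $e$ are joined by a path in $Q-F_e$, and by (B2) this path is longer than $w(e)$. Hence $w(e)<W$.

A \emph{scale} is an integer power of two $L$ with $w_0/2<L<W$. Let $E_L$ be the set of edges of the sequence with weight in $[L,2L)$. These sets partition the sequence. Put
\[
X_L=\frac{\eps L}{100f},\qquad N_L=\frac{W}{X_L}>1,\qquad \alpha=\frac1{200(2f)^{17}},\qquad \Lambda=\frac{f}{\eps\alpha}.
\]

\paragraph{Subdividing $Q$}
Subdivide each edge of $Q$ by one or more \emph{virtual} vertices, and distribute the weight of the edge among them. We use enough of them that each virtual vertex $x$ has weight $\omega(x)\le\eps w_0/(200f)$, which is less than every $X_L$. Original vertices and the new edges have weight $0$. Call the result $\Qt$, and let $\Ht_e$ be $\Qt$ together with the edges preceding $e$. Distances between original vertices are unchanged, also after the removal of a fault set.

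A \emph{random marker set} for scale $L$ is a set $M$ containing each virtual vertex $x$ independently with probability $\omega(x)/X_L$. Thus $\Ex|M|=N_L$.

\begin{definition}[Clustering]\label{def:clustering}
A \emph{clustering} for scale $L$ and marker set $M$ consists of pairwise disjoint, possibly empty, \emph{cells} $B_z\subseteq V(\Qt)$ for $z\in M$, and a partial map $c\colon U\to M$, with the following property. For every $u$ in the domain of $c$ and every fault set $F$ disjoint from $B_{c(u)}$,
\begin{equation}\label{eq:radius}
d_{\Qt-F}(u,c(u))\le12fX_L.
\end{equation}
The clustering \emph{serves} $e\in E_L$ if both endpoints of $e$ are in the domain of $c$ and $F_e$ meets no cell.
\end{definition}

\begin{lemma}[Clustering]\label{lm:clustering}
There is a procedure that takes a random marker set $M$ for scale $L$, uses independent coins, and outputs a clustering. Each $e\in E_L$ is served with probability at least $\alpha$, over $M$ and the coins.
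\end{lemma}

Given $E'\subseteq E_L$ and a map $\varphi$ from the endpoints of $E'$ to $V(\Qt)$, the \emph{cluster graph} of $(E',\varphi)$ is the multigraph with an edge $(\varphi(u),\varphi(v))$ for each $(u,v)\in E'$. It has at most $n$ non-isolated vertices.

\begin{lemma}\label{lm:girth}
Suppose that $d_{\Ht_e-F_e}(x,\varphi(x))\le24fX_L$ for every $e\in E'$ and every endpoint $x$ of every edge of $E'$. Then the cluster graph has no cycle of length at most $2k$.
\end{lemma}
\begin{proof}
Suppose there is such a cycle, and let $e$ be its last edge in the order of the sequence. The other edges of the cycle weigh at most $w(e)$ each. They belong to $\Ht_e-F_e$, because their endpoints are terminals. Two endpoints with the same image are at distance at most $48fX_L$ in $\Ht_e-F_e$. Going around the cycle, we find that the endpoints of $e$ are at distance at most
\[
(2k-1)w(e)+2k\cdot48fX_L\le(2k-1)w(e)+k\eps L\le(2k-1)(1+\eps)w(e).
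\]
This contradicts (B2).
\end{proof}

\begin{lemma}\label{lm:onescale}
For every scale $L$, we have $w(E_L)=O(\Lambda W)\cdot\min\{N_L,n\}^{1+1/k}/N_L$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lm:clustering}. By \eqref{eq:radius}, the served edges and the map $c$ satisfy the hypothesis of Lemma~\ref{lm:girth}. By Lemma~\ref{lm:moore}, at most $24\min\{|M|,n\}^{1+1/k}$ edges are served. Since $\Ex|M|^2\le N_L^2+N_L\le2N_L^2$, Jensen's inequality gives $\Ex|M|^{1+1/k}\le2N_L^{1+1/k}$. Therefore $\alpha|E_L|\le48\min\{N_L,n\}^{1+1/k}$. Each edge weighs less than $2L=200fW/(\eps N_L)$.
\end{proof}

\begin{proof}[Proof of Item (1) of Theorem~\ref{thm:framework}]
The value $N_L$ halves when $L$ doubles. The scales with $N_L>n$ contribute $O(\Lambda W)\sum n^{1+1/k}/N_L=O(\Lambda Wn^{1/k})$. For any $y\le n$, the scales with $N_L\le y$ contribute
\begin{equation}\label{eq:tail}
O(\Lambda W)\cdot y^{1/k}\sum_{j\ge0}2^{-j/k}=O(\Lambda W\cdot ky^{1/k}).
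\end{equation}
Take $y=n$.
\end{proof}

\subsection{Designing a Potential Function}\label{subsec:potential}

For $k=1$, Item~(2) follows from Item~(1), so let $k\ge2$. Call a scale \emph{central} if $n/k^k<N_L\le n$. By the preceding proof, with $y=n/k^k$ in \eqref{eq:tail}, all other scales together contribute $O(\Lambda Wn^{1/k})$.

Let $\beta$ be the smallest power of two that is at least $\max\{8f/\alpha,\ 100/\eps\}$. Split the central scales into $\log_2\beta$ classes according to the residue of $\log_2L$ modulo $\log_2\beta$. Fix a nonempty class $L_1<\dots<L_S$, so that $L_{i+1}=\beta L_i$. We call $i$ a \emph{level}, and write $E_i,X_i,N_i$ for the quantities of scale $L_i$. Since $N_1/N_S<k^k$, we have $S\le1+k\log_2k\le k^2$. Set
\[
q=\frac{\alpha}{4fk^2},\qquad g=\beta k^6,\qquad D=\left\lceil\frac{2g+24\ln(kn)}{q}\right\rceil .
\]

\paragraph{Nested markers}
Let $M_1$ be a random marker set for scale $L_1$. For $i=1,\dots,S$, obtain $M_{i+1}$ by keeping each element of $M_i$ independently with probability $1/\beta$, and put $X_{S+1}=\beta X_S$. For $i\le S$, the set $M_i$ is then a random marker set for scale $L_i$. Apply Lemma~\ref{lm:clustering} to it with fresh coins, obtaining cells $B^i_z$ and a map $c_i$. Independently of everything else, declare each $z\in M_i$ to be \emph{reserved at level $i$} with probability $q$.

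An edge $e\in E_i$ is \emph{good} if it is served at level $i$ and the following holds for every $j<i$: the set $F_e$ misses $B^j_z$ whenever $z\in M_i$ or $z$ is reserved at level $j$.

\begin{claim}\label{clm:good}
Each $e\in E_i$ is good with probability at least $\alpha/2$.
\end{claim}
\begin{proof}
Condition on $M_j$ and the clustering at a level $j<i$. The set $F_e$ meets at most $f$ of its cells. The marker of each is in $M_i$ with probability $\beta^{j-i}$, and is reserved at level $j$ with probability $q$. So $e$ is good with probability at least $\alpha-\sum_{j<i}f(\beta^{j-i}+q)\ge\alpha-2f/\beta-fk^2q\ge\alpha/2$.
\end{proof}

Let $K_i$ be the cluster graph of the good edges of $E_i$ under $c_i$, with vertex set $M_i$. By Lemma~\ref{lm:girth}, it has no cycle of length at most $2k$.

\paragraph{Live markers and the potential}
Let $\live_1=M_1$. Given $\live_i\subseteq M_i$, repeatedly delete vertices of degree less than $D$ from $K_i[\live_i]$, and let $Z_i$ be the set of vertices that remain. These markers \emph{die} at level $i$. Define
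\[
\live_{i+1}=(\live_i\setminus Z_i)\cap M_{i+1},\qquad \Phi_i=X_i|\live_i|,\qquad \Delta_{i+1}=\Ex[\Phi_i-\Phi_{i+1}].
\]

\begin{lemma}\label{lm:potential}
We have $\Delta_{i+1}=X_i\,\Ex|Z_i|$ for every level $i$, and $\sum_{i=1}^S\Delta_{i+1}\le W$.
\end{lemma}
\begin{proof}
The sets $\live_i$ and $Z_i$ do not depend on the coins that thin $M_i$ to $M_{i+1}$. Given these two sets, the expectation of $\Phi_{i+1}$ is $\beta X_i\cdot(|\live_i|-|Z_i|)/\beta=\Phi_i-X_i|Z_i|$. The sum telescopes, and $\Ex\Phi_1=W$.
\end{proof}

\subsection{Bounding the Weight of a Level}\label{subsec:level}

We count the edges of $K_i$ in two groups. The edges between live markers are paid for by the potential.

\begin{claim}\label{clm:live}
The graph $K_i[\live_i]$ has at most $D|M_i|+24n^{1/k}|Z_i|$ edges.
\end{claim}
\begin{proof}
The deletions remove at most $D|M_i|$ edges. No vertex of $K_i[Z_i]$ is isolated, so $|Z_i|\le n$, and Lemma~\ref{lm:moore} bounds the rest.
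\end{proof}

\begin{claim}\label{clm:dead}
The expected number of edges of $K_i$ with an endpoint outside $\live_i$ is $O(N_i+N_in^{1/k}/k^2)$.
\end{claim}
\begin{proof}
Let $\mathcal{A}$ be the event that, for all $j<i$, every vertex of $K_j[Z_j]$ has at least $g+1$ neighbors in $Z_j$ that are reserved at level $j$. The simple graph $K_j[Z_j]$ has minimum degree at least $D$ and does not depend on the reservations at level $j$. By a Chernoff bound and a union bound, $\mathcal{A}$ fails with probability at most $k^2n\cdot e^{-qD/8}\le n^{-2}$. As $K_i$ has at most $n^2$ edges, failure contributes at most $1\le N_i$ to the expectation. Assume that $\mathcal{A}$ holds.

\emph{Choosing centers.} For $j<i$, let $\rho_j=\min\{k,i-j\}$, and let $K'_j$ be the subgraph of $K_j[Z_j]$ induced by the vertices reserved at level $j$. Its minimum degree is at least $g+1$, and it has no cycle of length at most $2k$. So each of its balls of radius $\rho_j$ has at least $g^{\rho_j}$ vertices. Choose a maximal set of \emph{centers} in $K'_j$ at pairwise hop distance more than $2\rho_j$. Their balls are disjoint, so the number of centers over all $j$ is at most
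\[
b=\sum_{j<i}|M_j|/g^{\rho_j}.
\]
We have $g^{\rho_j}\ge k^6\beta^{i-j}$. For $i-j\le k$ this follows from $g=\beta k^6$. For $i-j>k$ it follows from $\beta^{i-j}=N_j/N_i<k^k$ and $g^k\ge k^{k+6}$. Since $\Ex|M_j|=\beta^{i-j}N_i$, we get $\Ex b\le SN_i/k^6\le N_i/k^4$.

\emph{Moving dead markers to centers.} Let $z\in M_i\setminus\live_i$. Then $z\in Z_j$ for some $j<i$. The graph $K_j$ has a walk of at most $2\rho_j+1$ edges from $z$ to a center $z^*$, in which every vertex after $z$ is reserved at level $j$. Let $e\in E_i$ be any good edge. By the definition of goodness, $F_e$ misses the level-$j$ cells of all vertices on this walk. The edges of $E_j$ precede $e$. By \eqref{eq:radius}, each step of the walk can thus be followed in $\Ht_e-F_e$ with length at most $2L_j+24fX_j\le3L_j$. Hence
\[
d_{\Ht_e-F_e}(z,z^*)\le9(i-j)\beta^{j-i}L_i\le9L_i/\beta\le12fX_i .
\]
For each endpoint $u$ of a good edge of $E_i$, let $\varphi(u)=c_i(u)$ if this marker is live, and $\varphi(u)=c_i(u)^*$ otherwise. By \eqref{eq:radius} and the last inequality, $\varphi$ satisfies the hypothesis of Lemma~\ref{lm:girth}.

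\emph{Counting.} Under $\varphi$, each edge that we are counting has a center as an endpoint. Lemma~\ref{lm:moore}, with $a=|M_i|+b$, bounds their number by $12(a+\sqrt{ab}\,n^{1/k})$. Finally $\Ex a\le2N_i$, and $\Ex\sqrt{ab}\le\sqrt{\Ex a\cdot\Ex b}\le\sqrt2N_i/k^2$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lm:level}
For every level $i$, we have $w(E_i)=O(\Lambda)\cdot\big(n^{1/k}\Delta_{i+1}+(D+n^{1/k}/k^2)W\big)$.
\end{lemma}
\begin{proof}
By Claim~\ref{clm:good}, $w(E_i)\le(4L_i/\alpha)\,\Ex|E(K_i)|=400\Lambda X_i\,\Ex|E(K_i)|$. Apply Claims~\ref{clm:live} and~\ref{clm:dead}, using $X_iN_i=W$ and $X_i\,\Ex|Z_i|=\Delta_{i+1}$.
\end{proof}

\begin{proof}[Proof of Item (2) of Theorem~\ref{thm:framework}]
Sum Lemma~\ref{lm:level} over the at most $k^2$ levels. By Lemma~\ref{lm:potential}, the class has weight $O(\Lambda W)(n^{1/k}+k^2D)$. Since $f/\alpha\le\beta$, we have $k^2D=O(\beta^2k^{10}+\beta k^4\ln n)$. Using $\ln y\le2\sqrt y$ for $y=n^{1/k}$,
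\[
\beta k^4\ln n\le2\beta k^5\sqrt{n^{1/k}}\le\beta^2k^{10}+n^{1/k}.
\]
Adding up the $\log_2\beta$ classes and the scales that are not central, the total weight is
\[
O(\Lambda\log\beta)\cdot(n^{1/k}+\beta^2k^{10})\cdot W.
\]
Both $\Lambda$ and $\beta$ are $O(f^{18}/\eps)$.
\end{proof}

\section{Clustering: Proof of Lemma~\ref{lm:clustering}}\label{sec:clustering}

Fix the scale $L$ and write $X=X_L$. Note that $L\ge100fX$ and that every vertex weighs at most $X$. Color each marker red or blue by a fair coin. Red markers are used to build the hypergraph. Blue markers are used only afterwards, so that they are still random once it is built.

\subsection{The Detailed Construction}

\paragraph{Step 1: Anchoring the edges}
Let $e=(u,v)\in E_L$. Fix $2f+1$ internally disjoint $u$--$v$ paths in $\Qt$, and among them $f+1$ that miss $F_e$. By (B2), these $f+1$ paths have length more than $L$; call them \emph{long}. We say that $e$ is \emph{anchored} if each of its long paths contains at least two red markers. Let $U'$ be the set of endpoints of anchored edges.

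\begin{lemma}\label{lm:anchor}
\begin{enumerate}[noitemsep]
\item[(1)] Each $e\in E_L$ is anchored with probability at least $1/2$.
\item[(2)] If $u\in U'$ and $C\subseteq V(\Qt)\setminus U$ has at most $2f$ vertices, then the component of $u$ in $\Qt-C$ contains a red marker.
\end{enumerate}
\end{lemma}
\begin{proof}
Each long path splits into two disjoint subpaths of length at least $L/2-X\ge49fX$. Such a subpath has no red marker with probability at most $e^{-24f}$. There are $2f+2$ subpaths, which proves (1).

For (2), let $(u,v)$ be anchored. One of its $2f+1$ paths misses $C$, so $u$ and $v$ lie in the same component of $\Qt-C$. Suppose that this component has no red marker. On each long path, $C$ must meet the subpath from $u$ to the first red marker, and also the subpath from the last red marker to $v$. These two subpaths are disjoint. Hence $|C|\ge2f+2$, a contradiction.
\end{proof}

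\paragraph{Step 2: Choosing representatives}
For terminals $a$ and $b$, let $\delta(a,b)$ be the maximum of $d_{\Qt-F}(a,b)$ over all fault sets $F$. Let $R$ be a maximal subset of $U'$ in which any two distinct points have $\delta(a,b)>6fX$. Every $u\in U'$ has a \emph{representative} $a(u)\in R$ with $\delta(u,a(u))\le6fX$.

\paragraph{Step 3: Forming links}
Obtain a graph $Q^*$ from $\Qt$ as follows. Replace each terminal outside $R$ by $2f+1$ copies with the same neighbors, and add a vertex $\infty$ adjacent to all red markers. The copies model the fact that terminals do not fail.

\begin{lemma}\label{lm:links}
There is a family of pairwise disjoint connected vertex sets in $Q^*-(R\cup\{\infty\})$, called \emph{links}, with the following properties. A link $h$ is \emph{incident} to $a\in R$ if $a$ has a neighbor in $h$.
\begin{enumerate}[noitemsep]
\item[(1)] Any two vertices of $h$ are joined inside $h$ by a path of length at most $\ell(h):=\min\{\omega(h),5X\}$.
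\item[(2)] Each link is incident to at least two points of $R$, or contains a red marker, or has $\omega(h)\ge X$.
\item[(3)] Each point of $R$ is incident to at least $2f+1$ links.
\end{enumerate}
The family depends only on the red markers.
\end{lemma}
\begin{proof}
Consider element connectivity in $Q^*$ with $T=R\cup\{\infty\}$. We claim that it is at least $2f+1$ between any $a\in R$ and $\infty$. Every edge has a virtual endpoint, so it suffices to consider the removal of at most $2f$ vertices outside $T$. Such a removal leaves a copy of every copied terminal. By Lemma~\ref{lm:anchor}(2), the point $a$ can still reach a red marker, and hence $\infty$.

Apply Lemma~\ref{lm:reduction} until no edge joins two vertices outside $T$. These vertices now correspond to pairwise disjoint connected sets $Y$ of $Q^*-T$. The $2f+1$ element-disjoint paths from $a$ to $\infty$ begin with distinct sets $Y$, and continue from each to another vertex of $T$. So $a$ is adjacent to $2f+1$ sets, each of which is adjacent to a second point of $R$ or contains a red marker.

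We next split each $Y$. Root a spanning tree of $Y$, and define the \emph{height} of a vertex as the largest length of a downward path starting at it in the current tree. While some vertex has height at least $X$, cut off the subtree of a deepest such vertex. This subtree weighs at least $X$. Its diameter is at most $3X$, because the children of its root have height less than $X$. What remains at the end is empty or has diameter at most $2X$. If anything was cut off, merge the remainder, if any, into an adjacent subtree that was cut off. All resulting parts have diameter at most $5X$. Moreover, either $Y$ is a single part or all its parts weigh at least $X$.

The links are the parts that satisfy (2). Each of the $2f+1$ sets found for $a$ has a part incident to $a$, and this part satisfies (2). This proves (3).
\end{proof}

We identify the copies with their terminals again. Each link is then a connected set in $\Qt$, and different links can share only terminals. In particular, \emph{every fault set meets at most $f$ links}.

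\paragraph{Step 4: Opening links}
Put $\xi=\ln(2f)/f$. To open links \emph{at rate} $\tau$ means to declare each of them open independently with probability $1-e^{-\tau}$. Rates add when links are opened in independent rounds. We open the links at rate $15\xi$, and write $p=1-e^{-15\xi}$. For later use,
\begin{equation}\label{eq:xi}
p\ge1-e^{-\xi}\ge1-2^{-1/f}\ge\frac1{2f}.
\end{equation}
Random selection after the reduction of Lemma~\ref{lm:reduction} is also how Cheriyan and Salavatipour pack Steiner trees~\cite{CS07}. They need to connect all terminals, which costs a logarithmic factor. We need only that a given terminal has a fair chance of reaching a marker.

\paragraph{Step 5: Forming cells}
Let $O$ be the subgraph of $\Qt$ induced by $R$ and the open links. In $O$, take a shortest-path forest rooted at the markers, of both colors, and keep the vertices within distance $6X$ of their root. Let $B_z$ be the set of kept vertices in the tree of $z$, with $B_z=\emptyset$ if $z\notin V(O)$. For $u\in U'$, put $c(u)=z$ if $a(u)\in B_z$.

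This is a clustering. Indeed, if $F$ misses $B_{c(u)}$, then
\[
d_{\Qt-F}(u,c(u))\le\delta(u,a(u))+6X\le12fX.
\]

\subsection{Local Sparsity}

For a link $h$ and $A\subseteq R$, let $|h|_A$ be the number of points of $A$ to which $h$ is incident. For a family $\mathcal{L}$ of links, put
\[
\sigma(\mathcal{L},A)=\sum_{h\in\mathcal{L}}(|h|_A-1)^+ .
\]
Suppose that $A$ is partitioned into $A_1$ and $A_2$, and that $x$ links of $\mathcal{L}$ are incident to both parts. Then
\begin{equation}\label{eq:split}
\sigma(\mathcal{L},A)=\sigma(\mathcal{L},A_1)+\sigma(\mathcal{L},A_2)+x.
\end{equation}

\begin{lemma}\label{lm:sparse}
If $\sum_{h\in\mathcal{L}}\ell(h)\le6fX$, then $\sigma(\mathcal{L},A)\le f(|A|-1)$ for every nonempty $A\subseteq R$.
\end{lemma}
\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. Take distinct $a,b\in A$. By Step~2, there is a fault set $F$ with $d_{\Qt-F}(a,b)>6fX$. Regard the links of $\mathcal{L}$ that miss $F$ as hyperedges on $A$. They do not connect $a$ to $b$, since a path using each link at most once would have length at most $6fX$ in $\Qt-F$. So $A$ has a partition into nonempty sets $A_1,A_2$ such that every link of $\mathcal{L}$ incident to both meets $F$. There are at most $f$ such links. By \eqref{eq:split} and induction, $\sigma(\mathcal{L},A)\le f(|A|-2)+f$.
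\end{proof}

\subsection{The Probability of Being Served}

Fix the red markers and an anchored edge $e=(u,v)$. Call a link \emph{faulty} if it meets $F_e$, and \emph{sound} otherwise. With probability at least $e^{-15\xi f}=(2f)^{-15}$, all faulty links are closed, in which case $F_e$ meets no cell. We condition on this event. The states of the sound links and the blue markers remain independent. Each virtual vertex $x$ that is not red is blue with probability at least $\omega(x)/(2X)$.

Let $A\subseteq R$. A sound link incident to $A$ is \emph{inner} if it has no red marker and all points of $R$ incident to it lie in $A$. The other sound links incident to $A$ form the \emph{boundary} $\partial A$. We call a nonempty set $A$ a \emph{trap} if
\begin{enumerate}[noitemsep]
\item[(T1)] the values $\ell(h)$ of the sound links incident to $A$ sum to less than $X$, and
\item[(T2)] the inner links, regarded as hyperedges, connect $A$.
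\end{enumerate}
The proof of the next lemma is deferred to Section~\ref{subsec:traps}.

\begin{lemma}\label{lm:traps}
For every $a\in R$, we have $\sum_{A}e^{-15\xi|\partial A|}\le1/2$, where the sum is over all traps containing $a$.
\end{lemma}

\begin{lemma}\label{lm:reach}
Each $a\in R$ is within distance $6X$ of a marker in $O$ with probability at least $p/10$.
\end{lemma}
\begin{proof}
We explore from $A=\{a\}$. At each step, pick a sound link $h$ that is incident to $A$ and has not been queried. Query it, revealing whether it is open and which of its vertices are blue. If it is open, add its incident points of $R$ to $A$. We stop as soon as one of the following occurs, checked in this order.
\begin{itemize}[noitemsep]
\item \emph{Success:} the last queried link is open and contains a marker.
\item \emph{Overflow:} the values $\ell(h)$ of the queried links sum to at least $X$.
\item \emph{Extinction:} no link is left to query.
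\end{itemize}
On success, $O$ has a path from $a$ to a marker that uses each queried link at most once. Its length is at most $X+5X$. It remains to bound the probability $s$ of success.

On extinction, every open queried link is inner for the final set $A$, and these links connect $A$. Thus $A$ is a trap and all of $\partial A$ is closed. By Lemma~\ref{lm:traps}, extinction has probability at most $1/2$. So overflow has probability at least $1/2-s$.

Given the past, the query of $h$ succeeds with probability at least
\[
p\big(1-e^{-\omega(h)/(2X)}\big)\ge\frac p4\cdot\frac{\min\{\omega(h),X\}}{X}.
\]
At most one query succeeds, so $s$ is the expected sum of these conditional probabilities over the queries made. On overflow, that sum is at least $p/4$. Hence $s\ge(p/4)(1/2-s)$, which gives $s\ge p/10$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:clustering}]
The event of Lemma~\ref{lm:reach} is increasing in the set of open sound links and the set of blue markers. By Harris' inequality, it holds for both $a(u)$ and $a(v)$ with probability at least $(p/10)^2$. In that case $u$ and $v$ are in the domain of $c$. Removing the conditioning and using Lemma~\ref{lm:anchor}(1) and \eqref{eq:xi}, the edge $e$ is served with probability at least $\frac12\cdot(2f)^{-15}\cdot(20f)^{-2}=\alpha$.
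\end{proof}

\subsection{Completing the Proof: Counting Traps}\label{subsec:traps}

We count traps by running the same process at a lower rate. If each trap is fairly likely to be the component of $a$ at that rate, then there cannot be many traps. This device is familiar from counting lattice animals~\cite{Kesten82} and small cuts~\cite{Karger99}. We also use a decomposition into highly connected pieces, in the spirit of~\cite{BK96}.

Fix a trap $A$, and let $\mathcal{I}$ be its family of inner links. A piece $P\subseteq A$ is \emph{strong} if, for every partition of $P$ into two nonempty sets, more than $f/2$ links of $\mathcal{I}$ are incident to both.

\begin{claim}\label{clm:boundary}
We have $|\partial A|\ge|A|+f$, and $A$ can be partitioned into at most $2|\partial A|/f$ strong pieces.
\end{claim}
\begin{proof}
Let $\mathcal{L}$ be the family of all links incident to $A$. It consists of $\mathcal{I}$, $\partial A$ and at most $f$ faulty links. By (T1), its values $\ell(h)$ sum to at most $X+5fX\le6fX$, so Lemma~\ref{lm:sparse} applies to $\mathcal{L}$ and to $\mathcal{I}$. In particular,
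\[
\theta:=f(|A|-1)-\sigma(\mathcal{I},A)\ge0.
\]
An inner link weighs less than $X$ and has no red marker. By Lemma~\ref{lm:links}(2), it has $|h|_A\ge2$, so $|\mathcal{I}|\le\sigma(\mathcal{I},A)$. Counting incidences with Lemma~\ref{lm:links}(3),
\begin{align*}
(2f+1)|A|&\le\sigma(\mathcal{L},A)+|\mathcal{L}|\\
&\le f(|A|-1)+\sigma(\mathcal{I},A)+|\partial A|+f\;=\;2f|A|-f-\theta+|\partial A|.
\end{align*}
Hence $|\partial A|\ge|A|+f+\theta$.

Starting from $A$, repeatedly split a piece that is not strong, along a partition crossed by at most $f/2$ inner links. Suppose we end with $j$ pieces. By \eqref{eq:split}, and Lemma~\ref{lm:sparse} applied to each piece, $\sigma(\mathcal{I},A)\le f(|A|-j)+(j-1)f/2$. This says that $\theta\ge(j-1)f/2$. Therefore $j\le1+2\theta/f\le2|\partial A|/f$.
\end{proof}

\begin{claim}\label{clm:connect}
If links are opened at rate $7\xi$, then the open inner links connect $A$ with probability at least $e^{-7\xi|\partial A|}$.
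\end{claim}
\begin{proof}
Open links in independent rounds of rate $(2\ln2)/f$. Consider a strong piece $P$, with the open inner links restricted to $P$, and suppose that it currently has $m\ge2$ components. Each component is joined to the rest of $P$ by more than $f/2$ inner links. It therefore merges with another component in the next round with probability at least $1/2$. The expected number of components after the round is at most $3m/4$. So the expectation of $m-1$ drops by a factor of at least $4/3$ per round.

After $\lceil\log_{4/3}f\rceil\le4\ln(2f)$ rounds, which have total rate at most $6\xi$, the piece has at most $1+|P|/f$ components in expectation. Sum over the pieces of Claim~\ref{clm:boundary}. At rate $6\xi$, the set $A$ has at most $2|\partial A|/f+|A|/f\le3|\partial A|/f$ components in expectation. By Markov's inequality, it has at most $6|\partial A|/f$ components with probability at least $1/2$.

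In that case, by (T2), some set of at most $6|\partial A|/f$ inner links joins all the components. By \eqref{eq:xi}, one more round of rate $\xi$ opens all of them with probability at least $(2f)^{-6|\partial A|/f}=e^{-6\xi|\partial A|}$. Finally, $|\partial A|\ge f$ gives $1/2\ge e^{-\xi|\partial A|}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:traps}]
Open the sound links at rate $7\xi$. For a trap $A\ni a$, consider the event that its open inner links connect $A$ and that all of $\partial A$ is closed. The two conditions concern disjoint families of links. By Claim~\ref{clm:connect}, the event has probability at least $e^{-14\xi|\partial A|}$. When it occurs, $A$ is exactly the set of points of $R$ reachable from $a$ through open sound links. The events for different traps are thus disjoint, and
\[
\sum_Ae^{-14\xi|\partial A|}\le1.
\]
Since $e^{-\xi|\partial A|}\le1/2$ for every trap, the lemma follows.
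\end{proof}

\end{document}
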